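\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{As}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of resonance asymptotics]
{An elementary proof of the resonance asymptotics for systems with
degenerate crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

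\begin{abstract}
We give a short proof of the theorem of Assal, Fujii\'e and Higuchi on the
semiclassical resonances of a one-dimensional $2\times2$ matrix Schr\"odinger
operator whose closed and non-trapping classical trajectories cross with
maximal contact order $m_0$. The proof uses no microlocal analysis and no
connection formula at the crossings. Dividing by the difference of the two
potentials, away from an $h^{1/(m_0+1)}$-neighborhood of its zeros, we locate
the resonances and justify Fermi's golden rule. The coefficient of
$h^{(m_0+3)/(m_0+1)}$ in the widths then follows from the stationary phase
formula. For transversal crossings the remainder is slightly improved.
\end{abstract}

\maketitle

\section{Introduction}

The predissociation of a diatomic molecule is modelled, in the
Born--Oppenheimer approximation, by the operator
\[
P=\begin{pmatrix}P_1&hU\\ hU^*&P_2\end{pmatrix},\qquad
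P_j=(hD_x)^2+V_j(x),\qquad U=r_0(x)+ir_1(x)hD_x,
\]
on $L^2(\R;\C^2)$, where $D_x=-i\,d/dx$ and $h\to0^+$. Suppose that at an
energy $E_0$ the potential $V_1$ has a simple well and $V_2$ is non-trapping.
The interaction turns the eigenvalues of $P_1$ near $E_0$ into resonances of
$P$, and the problem is to compute their imaginary parts (widths).

When the two classical trajectories do not meet, the widths are exponentially
small (see e.g.\ \cite{Kl,As}). Fujii\'e, Martinez and Watanabe
\cite{FMW1,FMW2,FMW3} showed that crossings produce widths of polynomial
order, namely $h^2$ for transversal crossings. Assal, Fujii\'e and Higuchi
\cite{AFH1} treated finitely many crossings of finite contact order away from
the turning points. They found the order $h^{(m_0+3)/(m_0+1)}$, where $m_0$ is
the largest contact order, and computed the leading coefficient. Crossings at
a turning point and vanishing interactions were then studied in
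\cite{AFH2,Lo}.

The proof in \cite{AFH1} has a local and a global part. In the first, one
shows that the microlocal solutions near a crossing point form a
two-dimensional space, and one computes their transfer matrix from exact
solutions built by iteration. In the second, the transfer matrices are
assembled into a monodromy matrix on the graph of trajectories, its
pseudo-resonances are compared with the resonances, and the resonant state is
expanded as a sum over paths. Higuchi, Louatron and Taira \cite{HLT} later
obtained the local part, for general pseudodifferential systems, from a normal
form. To our knowledge, all existing proofs of the theorem pass through the
transfer matrix.

The purpose of this paper is to prove the theorem without either part. Put
$\eps=h^{1/(m_0+1)}$ and $W=V_2-V_1$. Since $P_2=P_1+W$, the operator $P_2-z$
acts on approximate solutions of $(P_1-z)g=0$ as multiplication by $W$. It can
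therefore be inverted on them by dividing by $W$. If we divide only at
distance at least $\eps$ from the zeros of $W$, the error is $\ord(\eps)$
(Proposition~\ref{prop:div}). This handles all the crossing points at once,
and turning points need no special treatment in it. We apply it three times to
a resonant state $(u,v)$ with resonance $z$. The first application gives
$v=\ord(\eps)$, so that $u$ is $\eps$-close to an eigenfunction $\varphi$ of
$P_1$. The second shows that $z$ is within $\ord(h\eps^2)$ of the eigenvalue.
The third shows that the amplitude of $v$ at infinity is, up to
$\ord(\eps^2)$, the overlap of $U^*\varphi$ with a scattering solution of
$P_2$. This is Fermi's golden rule. The only asymptotic results that we quote
are scalar and classical: the Bohr--Sommerfeld rule, the WKB formula at a
simple turning point, and the stationary phase formula.

Several ideas are borrowed. The evaluation of a predissociation rate by
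stationary phase in an overlap integral goes back to Landau
\cite[\S90]{LL}, and the same degenerate integral appears in \cite{AFH1}.
Green's formula for the width is used as in \cite{FMW3,AFH1}, and the
deformation in the coupling constant as in \cite{AFH1}. Cutting out an
$\eps$-neighborhood of a crossing is the device behind van der Corput's lemma
and the adiabatic theorem of Born and Fock \cite{BF}. Weighted energies such
as the one in Section~\ref{sec:nt} are a usual tool for resolvent estimates
(see e.g.\ \cite{DS}), and Lemma~\ref{lem:out} is the standard perturbation
argument for exponential dichotomies \cite{Co}.

Section~\ref{sec:results} contains the assumptions and the theorem. In
Section~\ref{sec:scalar} we prove three estimates for the scalar operators,
and in Section~\ref{sec:res} we deduce the theorem from them.

\section{Assumptions and main result}\label{sec:results}

\subsection{Assumptions}
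The hypotheses are those of \cite{AFH1}. Fix $E_0\in\R$ and write
$p_j(x,\xi)=\xi^2+V_j(x)$, $\Gamma_j=p_j^{-1}(E_0)$ and $W=V_2-V_1$.

\begin{As}\label{H1}
The functions $V_1,V_2,r_0,r_1$ belong to $C^\infty(\R;\R)$ and have bounded
holomorphic extensions to
$\Sigma=\{|\im x|<(\tan\theta_0)|\re x|,\ |\re x|>R_0\}$ for some
$\theta_0\in(0,\pi/2)$ and $R_0\ge0$. Each $V_j$ tends to a limit
$V_j^\pm\ne E_0$ as $\re x\to\pm\infty$ in $\Sigma$.
\end{As}

\begin{As}\label{H2}
{\rm(i)} For some $a_0<b_0$, the function
$(V_1(x)-E_0)/((x-a_0)(x-b_0))$ is smooth and positive on $\R$.
{\rm(ii)} The set $\{V_2\le E_0\}$ is a union of unbounded intervals, and
$V_2'\ne0$ on $\{V_2=E_0\}$.
\end{As}

\begin{As}\label{H3}
The set $\cV=\Gamma_1\cap\Gamma_2$ is non-empty and does not meet $\{\xi=0\}$.
At every $\rho=(\rho_x,\rho_\xi)\in\cV$, the contact order
$m_\rho=\min\{m\ge1;\ H_{p_1}^mp_2(\rho)\ne0\}$ is finite.
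\end{As}

Here $H_{p_1}=2\xi\partial_x-V_1'\partial_\xi$. Since $p_2=p_1+W$ and
$\rho_\xi\neq0$, the number $m_\rho$ is the order of vanishing of $W$ at
$\rho_x$. Thus $Z:=\{x\in[a_0,b_0];\ W(x)=0\}$ is a finite subset of
$(a_0,b_0)$, and two points of $\cV$ lie above each of its points. We set
$m_0=\max_{\rho\in\cV}m_\rho$.

Fix a small $\theta\in(0,\theta_0)$. Every solution of $Pw=zw$ extends
holomorphically to $\Sigma$. It is \emph{outgoing at $\pm\infty$} if it is
square integrable near infinity on the ray $\pm e^{i\theta}\R_+$. One says
that $z$ is a \emph{resonance}, $z\in\operatorname{Res}(P)$, if some solution
$w\ne0$, called a resonant state, is outgoing at both ends (see \cite{Hu}).

For real $E$ near $E_0$, let $a(E)<b(E)$ be the solutions of $V_1=E$. The
Bohr--Sommerfeld rule is
\begin{equation}\label{BS}
\cos\frac{\cA(E)}{2h}=0,\qquad
\cA(E)=2\int_{a(E)}^{b(E)}\sqrt{E-V_1(x)}\,dx.
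\end{equation}
Its roots near $E_0$ are at least $h/C$ apart. Given $L>0$, put
\[
\cR=[E_0-Lh,E_0+Lh]+i[-Lh,Lh],
\]
and let $\mathfrak B_h$ be the set of real roots of \eqref{BS} in $\cR$.

\subsection{Main result}
We first define the leading coefficient. For $E$ near $E_0$, the set
$\{V_2<E\}$ is either $\R$ or a union of one or two half-lines
$\{\pm(x-c(E))>0\}$. On the well and on such a half-line, respectively, put
\[
\Phi_1(x;E)=\frac1h\int_{a(E)}^x\sqrt{E-V_1}\,dt-\frac\pi4,\qquad
\Phi_2(x;E)=\frac1h\int_{c(E)}^x\sqrt{E-V_2}\,dt\mp\frac\pi4 .
\]
If $\{V_2<E\}=\R$, put $\Phi_2=h^{-1}\int_0^x\sqrt{E-V_2}\,dt$. For
$\rho\in\cV$ and $m=m_\rho$, set
\begin{gather*}
\Theta_\rho(E)=(\sgn\rho_\xi)\bigl(\Phi_1(\rho_x;E)-\Phi_2(\rho_x;E)\bigr),\\
\omega_\rho=\mu_m\bigl(\rho_\xi W^{(m)}(\rho_x)\bigr)\,
\mathbf\Gamma\Bigl(\frac{m+2}{m+1}\Bigr)
\Bigl(\frac{2\,(m+1)!}{|\rho_\xi|^m\,|W^{(m)}(\rho_x)|}\Bigr)^{\frac1{m+1}}
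\bigl(r_0(\rho_x)-ir_1(\rho_x)\rho_\xi\bigr).
\end{gather*}
Here $\mathbf\Gamma$ is Euler's function,
$\mu_m(t)=\exp\frac{i\pi\sgn t}{2(m+1)}$ for odd $m$, and
$\mu_m(t)=\cos\frac{\pi}{2(m+1)}$ for even $m$. The curve $\Gamma_2$ has one
or two connected components $\ell$, and we define
\begin{equation}\label{defD}
\cD(E)=\frac{h^{-\frac2{m_0+1}}}{2\cA'(E_0)}\sum_\ell|T_\ell(E)|^2,\qquad
T_\ell(E)=\sum_{\rho\in\cV\cap\ell}
h^{\frac1{m_\rho+1}}\,\omega_\rho\,e^{i\Theta_\rho(E)} .
\end{equation}
This function is smooth and non-negative near $E_0$, and bounded uniformly in
$h$.

\begin{theorem}\label{main}
Suppose Assumptions \ref{H1}--\ref{H3} and fix $L>0$. There is $C_0>0$ such
that the following holds for all small $h$.
\begin{enumerate}
\item[(i)] For each root $E$ of \eqref{BS} with $|E-E_0|\le2Lh$, the disc
\[
B_E=\bigl\{z\in\C;\ |z-E|<C_0h^{\frac{m_0+3}{m_0+1}}\bigr\}
\]
contains exactly one resonance $z_h(E)$, and every resonance in $\cR$ is of
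this form. In particular, $z_h$ is a bijection from $\mathfrak B_h$ onto
$\operatorname{Res}(P)\cap\cR$ if no $B_E$ meets a vertical side of $\cR$.
\item[(ii)] Uniformly for these roots,
\[
\im z_h(E)=-\cD(E)\,h^{\frac{m_0+3}{m_0+1}}
+\ord\bigl(h^{\frac{m_0+4}{m_0+1}}\bigr).
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1]{AFH1}, where the remainder in (ii) is
$\ord(h^{\frac{m_0+3}{m_0+1}+\kappa})$ with
$\kappa=\min\{\frac13,\frac1{m_0+1}\}$. Ours is the same for $m_0\ge2$ and
smaller for $m_0=1$. The two remarks below complete the comparison. They are
not used in the proof.

\begin{remark}
The condition on the sides of $\cR$ is not written in \cite{AFH1}, but a
restriction of this kind is known to be needed (see \cite[Remark~2.1]{AFH2}
and \cite[Section~2]{Lo}): a root lying on a side may have its resonance just
outside the box. The condition can always be achieved by moving the sides by
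$\ord(h^{(m_0+3)/(m_0+1)})$. The rest of the theorem holds without it.
\end{remark}

\begin{remark}
In \cite[Section~4.4]{AFH1}, $\cD$ is written as in \eqref{defD}, with
$T_\ell$ replaced by a sum of probability amplitudes. That sum runs over the
paths $\gamma$ which start from a fixed point of $\Gamma_1$, pass to
$\Gamma_2$ once, and end at a fixed point on the outgoing tail of $\ell$.
There is one such path for each $\rho\in\cV\cap\ell$. Along a trajectory of
$p_j$, the function $(\sgn\xi)\Phi_j$ increases by $h^{-1}\int\xi\,dx$, and it
drops by $\pi/2$ modulo $2\pi$ at each turning point (at $b(E)$ this is
\eqref{BS}). Hence, up to a unimodular factor independent of $\rho\in\ell$,
\[
e^{i\Theta_\rho}=\exp\Bigl(\frac ih\int_\gamma\xi\,dx
-\frac{i\pi}2\,\#\{\text{turning points on }\gamma\}\Bigr).
\]
So \eqref{defD} is the formula of \cite{AFH1}, with the entries of the
transfer matrices written out as their principal parts $1$ and
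$-i\omega_\rho h^{1/(m_\rho+1)}$. The lower order parts change $\cD$ by
$\ord(h^\kappa)$, which is within the remainder of \cite{AFH1}.
\end{remark}

\subsection{Example}
Let $Z=\{0\}$, $V_1(0)=0$ and $\{V_2<E\}=(-\infty,c(E))$. The crossing points
$\rho_\pm=(0,\pm\sqrt{E_0})$ give complex conjugate terms in $T_\ell$, and
$\Theta_{\rho_+}=S(E)/2h-\pi/2$ with
$S(E)=2\int_{a(E)}^0\sqrt{E-V_1}\,dx+2\int_0^{c(E)}\sqrt{E-V_2}\,dx$. Therefore
\[
\cD(E)=\frac2{\cA'(E_0)}
\Bigl(\im\bigl(\omega_{\rho_+}e^{iS(E)/2h}\bigr)\Bigr)^2,
\]
in agreement with \cite[Section~2.3]{AFH1}.

\section{Estimates for the scalar operators}\label{sec:scalar}

\subsection{Notation and statements}
From now on
\[
\eps=h^{\frac1{m_0+1}},\qquad z\in\Omega:=\{|z-E_0|<3Lh\},\qquad
k_j=\sqrt{E_0-V_j}\in[0,\infty)\cup i[0,\infty).
\]
Note that $h\le\eps^2$ and $h\eps^2=h^{(m_0+3)/(m_0+1)}$. All estimates are
uniform for $z\in\Omega$ and small $h$. They are also uniform when $U$ is
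replaced by $sU$ with $0\le s\le1$. We fix, independently of $h$:
\begin{itemize}
\item a union $K$ of disjoint compact intervals centered at the points of $Z$,
on which $V_1,V_2<E_0$;
\item a function $\chi\in C_0^\infty(\R;[0,1])$, equal to $1$ near
$[a_0,b_0]$, such that $W\ne0$ on $\supp\chi\setminus Z$;
\item a large $R$, such that $\supp\chi$ and $\{V_2=E_0\}$ lie in
$\{|x|<R-1\}$.
\end{itemize}
For a function $y$ we write $[y]=|y|+|hy'|$. For $p=1$ or $p=\infty$, the
notation $F=\ord_p(\delta)$ means
\[
\|F\|_{L^p(K)}+\|F\|_{L^2(J\setminus K)}=\ord(\delta)
\quad\text{for every fixed compact }J\subset\R .
\]
If $F=\ord_1(\delta)$ and $G=\ord_\infty(\delta')$, then
$\int_J|FG|\,dx=\ord(\delta\delta')$.

Take an even $\chi_0\in C_0^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$,
and define the truncated inverse of $W$ by
\[
\beta=\frac{\chi-\tau}{W},\qquad
\tau(x)=\sum_{x_0\in Z}\chi_0\Bigl(\frac{x-x_0}\eps\Bigr).
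\]
The first proposition takes the place of the analysis at the crossing points.

\begin{proposition}\label{prop:div}
Let $(P_1-z)y=hf$ with $[y]+[f]=\ord_\infty(\delta)$, and put $g=U^*y$. Then
\begin{equation}\label{div}
\chi g=(P_2-z)(\beta g)+\ord_1(\eps\delta),\qquad
[h\beta g]=\ord_\infty(\eps\delta).
\end{equation}
Consequently, for every smooth $\psi=\ord_\infty(\delta')$,
\begin{equation}\label{pair}
\int\chi\psi g\,dx=\int\beta g\,(P_2-z)\psi\,dx+\ord(\eps\delta\delta').
\end{equation}
\end{proposition}

The second is a form of the non-trapping estimate for $P_2$.

\begin{proposition}\label{prop:nt}
Let $(P_2-z)y=hf$ with $[y]=\ord_\infty(1)$ and $f=\ord_1(\eps)$. If
$(hD_x\mp k_2)y=\ord(\eps)$ at $x=\pm R$, then $[y]=\ord_\infty(\eps)$.
\end{proposition}

To state the third, we recall two classical facts at real energies (see
\cite[Theorem~2.5 and Section~4]{Ya} and \cite[Chapter~11]{Ol}).

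\smallskip
(F1) Near $E_0$ the spectrum of $P_1$ consists of simple eigenvalues
$\lambda=E+\ord(h^2)$, one for each root $E$ of \eqref{BS}. If
$\lambda=E_0+\ord(h)$, there are a real eigenfunction $\varphi$ with
$\|\varphi\|_{L^2}=1$ and a number $n_h>0$ such that
\[
\bigl[n_h^{-1}\varphi-2k_1^{-1/2}\cos\Phi_1(\cdot\,;\lambda)\bigr]=\ord(h)
\quad\text{locally uniformly in }(a_0,b_0).
\]

(F2) Let $c$ be the endpoint of a half-line component of $\{V_2<E_0\}$, and
let $\lambda=E_0+\ord(h)$ be real. The equation $(P_2-\lambda)e=0$ has a
solution (the one of Airy type) such that $[e]$ is bounded in $L^2$ on a fixed
neighborhood of $c$, and
$[e-2k_2^{-1/2}\cos\Phi_2(\cdot\,;\lambda)]=\ord(h)$ locally uniformly in the
open half-line.

\smallskip
Given $E,\lambda,\varphi$ as in (F1), we attach a function $e_\ell$ to each
component $\ell$ of $\Gamma_2$. If $\ell$ has a turning point $(c,0)$, then
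$e_\ell$ is the solution of (F2), cut off smoothly at a small fixed distance
from $c$ on the side where $V_2>E_0$. Otherwise
$\ell=\{\xi=\pm k_2(x),\ x\in\R\}$ for one of the signs, and we take
$e_\ell=(\lambda-V_2)^{-1/4}e^{\pm i\Phi_2(\cdot\,;\lambda)}$.

\begin{proposition}\label{prop:overlap}
One has $[\varphi]+[e_\ell]=\ord_\infty(1)$,
$(P_2-\lambda)e_\ell=\ord_\infty(h^2)$, and
\[
I_\ell:=\int\chi\,\overline{e_\ell}\;U^*\varphi\,dx
=\sqrt{\frac2{\cA'(E_0)}}\;T_\ell(E)+\ord(\eps^2).
\]
\end{proposition}

\subsection{Division by $W$ (Proof of Proposition \ref{prop:div})}
The commutator of $P_1$ and $U^*$ is $h$ times a second order polynomial in
$hD_x$ with smooth coefficients, and $|h^2y''|\le C(|y|+h|f|)$. Hence, on
compact sets,
\[
[g]+h^{-1}|(P_1-z)g|\le C([y]+[f]).
\]
Since $P_2=P_1+W$, we have
\begin{equation}\label{identity}
(P_2-z)(\beta g)=\beta Wg+\beta(P_1-z)g-2h\beta'\,hg'-h^2\beta''g,
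\end{equation}
and $\beta W=\chi-\tau$. Let $d=\operatorname{dist}(x,Z)$. Then
\begin{equation}\label{beta}
\beta=0\ \text{ for }d\le\eps,\qquad
|\beta^{(n)}|\le Cd^{-m_0-n}\quad(n=0,1,2).
\end{equation}
As $h=\eps^{m_0+1}$, it follows that
\[
\tau+h|\beta|+h|\beta'|+h^2|\beta''|\le C\min(1,\eps/d)^{m_0+1},\qquad
h|\beta|+h^2|\beta'|\le C\eps .
\]
The function $\min(1,\eps/d)^{m_0+1}$ has integral $\ord(\eps)$ and is
$\ord(h)$ outside $K$. This proves \eqref{div}. Multiplying by $\psi$ and
integrating by parts gives \eqref{pair}. \qed

\subsection{The non-trapping estimate (Proof of Proposition \ref{prop:nt})}
\label{sec:nt}
We begin with the usual estimates in the forbidden and allowed regions.

\begin{lemma}\label{lem:basic}
Let $(P_j-z)y=hf$, and let $J$ be a fixed compact interval.
\begin{enumerate}
\item[(a)] If $V_j>E_0$ on $J$ and $J'$ is a neighborhood of $J$, then
$\|[y]\|_{L^2(J)}\le Ch(\|y\|_{L^2(J')}+\|f\|_{L^2(J')})$.
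\item[(b)] If $V_j<E_0$ on $J$, then
$\sup_J[y]\le C(\inf_J[y]+\|f\|_{L^1(J)})$, and for each sign
\[
\sup_J|(hD_x\mp k_j)y|\le
C\Bigl(\inf_J|(hD_x\mp k_j)y|+\|f\|_{L^1(J)}+h\sup_J|y|\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a real cutoff $\eta$, integration by parts gives
\begin{equation}\label{IMS}
\|h(\eta y)'\|^2+\int(V_j-\re z)|\eta y|^2dx
=h\re\langle\eta f,\eta y\rangle+h^2\|\eta'y\|^2 .
\end{equation}
Taking $\eta=1$ on $J$, with support in $J'\cap\{V_j>E_0\}$, we get (a).

For (b), let
$\psi_\pm=(z-V_j)^{-1/4}\exp(\pm\frac ih\int_{\min J}^x\sqrt{z-V_j}\,dt)$.
Since $z-E_0=\ord(h)$, on $J$ we have $1/C\le|\psi_\pm|\le C$,
$hD_x\psi_\pm=(\pm k_j+\ord(h))\psi_\pm$ and $(P_j-z)\psi_\pm=\ord(h^2)$. So
the Wronskian
\[
\psi_\pm hD_xy-y\,hD_x\psi_\pm=\psi_\pm\bigl((hD_x\mp k_j)y+\ord(h)y\bigr)
\]
has derivative $\ord(|f|+h|y|)$, which gives the second inequality. The first
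follows by adding the two signs and absorbing $h\sup_J|y|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nt}]
By Lemma~\ref{lem:basic}, $[y]=\ord(h)$ in $L^2_{\rm loc}(\{V_2>E_0\})$, and
$[y]=\ord(1)$ locally uniformly in $\{V_2<E_0\}$. If the latter set is $\R$,
part (b) and the conditions at $\pm R$ show that both functions
$(hD_x\mp k_2)y$ are $\ord(\eps)$ locally uniformly, and we are done.

Otherwise consider a component $(c,\infty)$ of $\{V_2<E_0\}$; the case
$(-\infty,c)$ is symmetric. By (b), $(hD_x-k_2)y=\ord(\eps)$ at any fixed
point $x_1=c+\delta_0$ with $\delta_0>0$. Put $q=E_0-V_2$, so that $q(c)=0$,
$q'(c)>0$ and
\[
-h^2y''=qy+hF,\qquad |F|\le|f|+3L|y|.
\]
Fix $A$ with $Aq'(c)>9L^2$, and let
\[
Q=e^{A(x-x_1)}\bigl(|hy'|^2+q|y|^2\bigr)-2k_2(x_1)\im(\bar y\,hy').
\]
Then $Q(x_1)=|(hD_x-k_2)y(x_1)|^2=\ord(\eps^2)$, and
\[
Q'=e^{A(x-x_1)}\bigl(A|hy'|^2+(q'+Aq)|y|^2-2\re(\bar F\,hy')\bigr)
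+2k_2(x_1)\im(\bar yF).
\]
The form $A|hy'|^2+q'(c)|y|^2-6L|y||hy'|$ is positive definite, and
$k_2(x_1)\to0$ as $\delta_0\to0$. We can thus fix $\delta_0$ so small that
$[c-\delta_0,x_1]$ does not meet $K$ and
$Q'\ge C^{-1}[y]^2-C|f|^2$ there. By (a), there is a point
$x_2\in[c-\delta_0,c-\delta_0/2]$ where $[y]=\ord(h)$. Integrating from $x_2$
to $x_1$, we obtain
\[
\int_{c-\delta_0/2}^{c+\delta_0}[y]^2dx=\ord(\eps^2).
\]
In particular $[y]=\ord(\eps)$ at some point of
$[c+\delta_0/2,c+\delta_0]$. By (b), the same holds locally uniformly in
$(c,\infty)$.
\end{proof}

\subsection{The overlap integral (Proof of Proposition \ref{prop:overlap})}
The bound on $[\varphi]$ follows from \eqref{IMS} with $\eta=1$ and from
Lemma~\ref{lem:basic}(b). The bounds on $e_\ell$ follow from its definition,
using Lemma~\ref{lem:basic}(a) where the cutoff varies. Also, \eqref{IMS} with
$\eta$ vanishing near the well shows that
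\begin{equation}\label{tail}
\varphi=\ord(h)\quad\text{in $L^2$ outside any fixed neighborhood of }
[a_0,b_0].
\end{equation}

\emph{The constant $n_h$.} Put $q=E_0-V_1$, and choose a real
$\eta\in C_0^\infty((a_0,b_0))$ with
$\int\eta q^{-1/2}dx=\int_{a_0}^{b_0}q^{-1/2}dx=\cA'(E_0)$. The function
$\alpha=\frac12q^{-1/2}\int_{a_0}^x(1-\eta)q^{-1/2}dt$ solves
$2q\alpha'+q'\alpha=1-\eta$. Near $a_0$, write $q=(x-a_0)p$. Then
\[
\alpha(x)=\frac12\int_0^1\bigl(t\,p(x)\,p(a_0+t(x-a_0))\bigr)^{-1/2}dt,
\]
which continues $\alpha$ across $a_0$ as a smooth solution. The same holds at
$b_0$, because the lower limit $a_0$ in the definition of $\alpha$ may be
replaced by $b_0$. Cut $\alpha$ off outside a neighborhood of $[a_0,b_0]$, and
integrate it against the identity
$h^2(\varphi^2)'''+4(\lambda-V_1)(\varphi^2)'-2V_1'\varphi^2=0$. This gives
$\int(2q\alpha'+q'\alpha)\varphi^2dx=\ord(h)$. By \eqref{tail} and (F1),
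\[
1+\ord(h)=\int\eta\varphi^2dx=n_h^2\bigl(2\cA'(E_0)+\ord(h)\bigr).
\]
Consequently, uniformly on $K$,
\begin{equation}\label{gWKB}
U^*\varphi=\frac1{\sqrt{2\cA'(E_0)}}\sum_{\sigma=\pm1}
\frac{r_0-i\sigma r_1k_1}{\sqrt{k_1}}\,e^{i\sigma\Phi_1(\cdot\,;\lambda)}
+\ord(h).
\end{equation}

\emph{The integral.} Let $\chi_1\in C_0^\infty(\R)$ be supported in $K$ and
equal to $1$ near $Z$. Apply \eqref{identity} with $z=\lambda$,
$g=U^*\varphi$, and the $h$-independent function $\beta_1=(\chi-\chi_1)/W$ in
place of $\beta$. It gives $(\chi-\chi_1)g=(P_2-\lambda)(\beta_1g)+\ord(h)$ in
$L^2$. Hence replacing $\chi$ by $\chi_1$ changes $I_\ell$ by $\ord(h)$.

Now insert \eqref{gWKB} and the WKB form of $e_\ell$. The terms with phases
$\pm(\Phi_1+\Phi_2)$ are $\ord(h)$ by one integration by parts. For each
$\rho\in\cV\cap\ell$, with $\sigma=\sgn\rho_\xi$, there remains the term
\begin{equation}\label{osc}
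\frac1{\sqrt{2\cA'(E_0)}}\int\chi_1\,\frac{r_0-i\sigma r_1k_1}{\sqrt{k_1k_2}}\,
e^{i\phi/h}dx,\qquad \phi=\sigma h(\Phi_1-\Phi_2)(\cdot\,;\lambda),
\end{equation}
where the integral is over the interval of $K$ containing $\rho_x$. We use the
stationary phase formula \cite[Section~7.7]{Ho}: if $\phi$ is smooth and real,
$G\in C_0^\infty$, and $\phi'$ has a single zero $x_0$ in $\supp G$, of order
$m$, then
\[
\int Ge^{i\phi/h}dx=2\mu_m\bigl(\phi^{(m+1)}(x_0)\bigr)
\mathbf\Gamma\Bigl(\frac{m+2}{m+1}\Bigr)
\Bigl(\frac{(m+1)!\,h}{|\phi^{(m+1)}(x_0)|}\Bigr)^{\frac1{m+1}}
G(x_0)e^{i\phi(x_0)/h}+\ord(h^{\frac2{m+1}}).
\]
Here $\phi'=\sigma W/(\sqrt{\lambda-V_1}+\sqrt{\lambda-V_2})$. Its zero
$\rho_x$ and the order $m=m_\rho$ do not depend on $\lambda$, so the remainder
is uniform. Moreover $k_1(\rho_x)=k_2(\rho_x)=|\rho_\xi|$, and
\[
\phi^{(m+1)}(\rho_x)=\frac{W^{(m)}(\rho_x)}{2\rho_\xi}+\ord(h),\qquad
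\frac{\phi(\rho_x)}h=\Theta_\rho(\lambda)=\Theta_\rho(E)+\ord(h).
\]
The integral in \eqref{osc} is therefore
$2h^{1/(m_\rho+1)}\omega_\rho e^{i\Theta_\rho(E)}+\ord(\eps^2)$. Summing over
$\rho$ ends the proof. \qed

\section{Resonance asymptotics}\label{sec:res}

We now prove Theorem~\ref{main}. In order to count the resonances, we insert a
coupling constant $s\in[0,1]$ and study the solutions $w=(u,v)$ of
\begin{equation}\label{system}
(P_1-z)u=-shUv,\qquad (P_2-z)v=-shU^*u .
\end{equation}
We write $[w]=[u]+[v]$ and $\Lambda=\operatorname{diag}(k_1,k_2)$. Note that
$U=r_0+r_1h\partial_x$ has real coefficients, so that $U^*$ is also its
transpose.

\subsection{Outgoing solutions}
The analyticity of the coefficients serves to turn the outgoing condition into
a boundary condition on the real axis.

\begin{lemma}\label{lem:out}
If $R$ is large enough, there are matrices $M(x;z,s)=\Lambda(x)+\ord(h)$,
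uniformly for $|x|\ge R-1$, with the following property. For any $x$ with
$\pm x\ge R-1$, a solution of \eqref{system} is outgoing at $\pm\infty$ if and
only if
\begin{equation}\label{rad}
hD_xw(x)=\pm M(x;z,s)\,w(x).
\end{equation}
The matrix $M$ is continuous in $(z,s)$, holomorphic in $z$, and diagonal for
$s=0$.
\end{lemma}

\begin{proof}
By symmetry we take the sign $+$, and we work on the ray $x+te^{i\theta}$,
$t\ge0$. For $R$ large, the continuation of $k_j$ stays close to its limit,
which lies in $(0,\infty)\cup i(0,\infty)$. Hence
$\im(e^{i\theta}k_j)\ge1/C$. The derivatives of the coefficients are bounded
by Cauchy's inequalities. For $Y=(Y_+,Y_-)$ with $Y_\pm=hD_xw\pm\Lambda w$,
the system becomes
\[
\frac{dY_\pm}{dt}=\pm\frac ih e^{i\theta}\Lambda Y_\pm+B_\pm Y,
\]
where the matrices $B_\pm(t)$ are uniformly bounded and affine in $(z,s)$.

The solution is outgoing if and only if $Y\in L^2(\R_+)$. Indeed, for fixed
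$h$ the equation has bounded coefficients, so $w\in L^2$ on a ray implies
$w'\in L^2$ there, and Gronwall's lemma on horizontal segments compares
$(w,w')$ on our ray and on the parallel ray $e^{i\theta}\R_+$.

Put $G(t,t')=\exp(\frac ihe^{i\theta}\int_{t'}^t\Lambda)$, so that
$\|G(t,t')\|\le e^{-(t-t')/Ch}$ for $t\ge t'$. The $L^2$ solutions are exactly
those of
\[
Y_+(t)=G(t,0)Y_+(0)+\int_0^tG(t,t')B_+Y\,dt',\qquad
Y_-(t)=-\int_t^\infty G(t',t)B_-Y\,dt' .
\]
The integral operator has norm $\ord(h)$ on $L^2$ and on $L^\infty$. By the
Neumann series, each value of $Y_+(0)$ gives exactly one $L^2$ solution. It
satisfies $\sup|Y|\le C|Y_+(0)|$, and therefore $Y_-(0)=NY_+(0)$ with a matrix
$N=\ord(h)$. This is \eqref{rad} with $M=(1-N)^{-1}(1+N)\Lambda(x)$. The
dependence on $(z,s)$ is read off from the series.
\end{proof}

Since $\im k_j\ge0$, \eqref{rad} gives $\pm(|w|^2)'\le C|w|^2$ and
$[w]\le C|w|$ for $\pm x\ge R-1$. Thus every resonant state satisfies
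\begin{equation}\label{growth}
[w](x)\le Ce^{C|x|}\,\|w\|_{L^2(R-1\le|t|\le R)}\qquad(|x|\ge R).
\end{equation}

\subsection{Location of the resonances}

\begin{proposition}\label{prop:loc}
Let $z\in\Omega$ and $s\in[0,1]$, and let $w=(u,v)\ne0$ be a solution of
\eqref{system} which is outgoing at both ends. Then there are
$E,\lambda,\varphi$ as in {\rm(F1)} such that, after multiplying $w$ by a
constant,
\[
z-E=\ord(h\eps^2),\qquad [u-\varphi]+[v]=\ord_\infty(\eps).
\]
\end{proposition}

\begin{proof}
We write $U$ for $sU$.

\emph{Step 1: $v$ is small.} Normalize $w$ by $\|[w]\|_{L^2(-R,R)}=1$. By
\eqref{growth} and Lemma~\ref{lem:basic}, we have $w(\pm R)=\ord(1)$,
$[w]=\ord_\infty(1)$, and
\begin{equation}\label{usmall}
[u]=\ord(h)\quad\text{in }L^2_{\rm loc}(\R\setminus[a_0,b_0]).
\end{equation}
The second equation of \eqref{system} gives $[Uv]\le C([v]+h[u])$ on compact
sets, so Proposition~\ref{prop:div} applies to $y=u$ with $\delta=1$. Hence
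$\tilde v=v+h\beta U^*u$ satisfies
\[
[\tilde v-v]=\ord_\infty(\eps),\qquad
h^{-1}(P_2-z)\tilde v=-(1-\chi)U^*u+\ord_1(\eps)=\ord_1(\eps).
\]
Near $\pm R$ we have $\tilde v=v$, and $(hD_x\mp k_2)v=\ord(h)$ at $\pm R$ by
\eqref{rad}. Proposition~\ref{prop:nt}, applied to $\tilde v$, now gives
$[v]=\ord_\infty(\eps)$.

\emph{Step 2: $u$ is close to an eigenfunction.} Here norms are in $L^2(\R)$.
By Step 1 and \eqref{usmall},
\begin{equation}\label{quasi}
\|[\chi u]\|=1+\ord(\eps),\qquad
(P_1-z)(\chi u)=-h\chi Uv+\ord(h^2)=\ord(h\eps).
\end{equation}
Every $y\in H^2(\R)$ satisfies $\|[y]\|\le C(\|y\|+\|(P_1-z)y\|)$, so
$\|\chi u\|\ge1/C$. By the spectral theorem and (F1), $P_1$ has an eigenvalue
$\lambda=z+\ord(h\eps)$, and the rest of its spectrum is at distance at least
$h/C$ from $z$. Write $\chi u=\nu\varphi+u^\perp$ with $u^\perp$ orthogonal to
$\varphi$. Then $\|(P_1-z)u^\perp\|=\ord(h\eps)$, so $\|u^\perp\|$ and
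$\|[u^\perp]\|$ are $\ord(\eps)$. Thus $1/C\le|\nu|\le C$, and we divide $w$
by $\nu$, which preserves all the upper bounds above. Now
$\tilde u=u-\varphi$ satisfies $[\tilde u]=\ord(\eps)$ in $L^2_{\rm loc}$, and
\begin{equation}\label{utilde}
(P_1-z)\tilde u=hf,\qquad f=-Uv+h^{-1}(z-\lambda)\varphi,\qquad
[f]=\ord_\infty(\eps).
\end{equation}
By Lemma~\ref{lem:basic}(b), $[\tilde u]=\ord_\infty(\eps)$.

\emph{Step 3: the shift is of second order.} Put $g=U^*\varphi$. Since
$\int\chi u\varphi\,dx=1$, integrating the equation in \eqref{quasi} against
$\varphi$ gives
\[
z-\lambda=h\int\chi vg\,dx+\ord(h^2).
\]
Apply \eqref{pair} with $y=\varphi$ and $\psi=v$. As $h\beta g$ and
$U^*u-g$ are both $\ord_\infty(\eps)$, we get
\[
\int\chi vg\,dx=-h\int\beta g\,U^*u\,dx+\ord(\eps^2)
=-h\int\beta g^2dx+\ord(\eps^2).
\]
Because $\lambda=E+\ord(h^2)$ and $h\le\eps^2$, it remains to show that
$h\int\beta g^2dx=\ord(\eps^2)$. Outside $K$ the function $\beta$ is bounded,
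so only the integral over $K$ matters. If $m_0\ge2$, then \eqref{beta} gives
$h\int_K|\beta|g^2dx\le Ch\eps^{1-m_0}=C\eps^2$.

If $m_0=1$, we need $\int_K\beta g^2dx=\ord(1)$. By \eqref{gWKB},
$g^2=g_0+\re(g_1e^{2i\Phi_1})+\ord(h)$ on $K$, with $g_0,g_1$ bounded in $C^1$.
On the interval of $K$ centered at $x_0$,
\[
\beta g_0=\frac{g_0(x_0)}{W'(x_0)}\,
\frac{1-\chi_0((x-x_0)/\eps)}{x-x_0}+\ord(1).
\]
The first term is odd in $x-x_0$, so $\int_K\beta g_0\,dx=\ord(1)$. After one
integration by parts in the oscillating term, the rest of $g^2$ contributes
$\ord(h\sup|\beta|+h\int|\beta'|\,dx)=\ord(\eps)$.
\end{proof}

\subsection{Bijection with the Bohr--Sommerfeld roots (Proof of Theorem
\ref{main}(i))}
For each sign, take the two solutions of \eqref{system} which satisfy
\eqref{rad} at $\pm R$ and have $w(\pm R)=(1,0)$ or $(0,1)$. Let $\Delta(z,s)$
be the determinant of the Cauchy data at $0$ of these four solutions. It is
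continuous on $\Omega\times[0,1]$ and holomorphic in $z$. By
Lemma~\ref{lem:out}, it vanishes exactly when \eqref{system} has a non-zero
solution outgoing at both ends. By Proposition~\ref{prop:loc}, if $C_0$ is
large, then for every $s$ all its zeros lie in the discs $B_E$ around the
roots of \eqref{BS}. For small $h$ these discs have disjoint closures. By the
argument principle, if $|E-E_0|\le2Lh$, the number of zeros of
$\Delta(\cdot,s)$ in $B_E$ does not depend on $s$.

For $s=0$ we have $\Delta=\pm\mathcal W_1\mathcal W_2$, where $\mathcal W_j$
is the Wronskian of the two outgoing solutions of $(P_j-z)y=0$. The factor
$\mathcal W_2$ has no zero, since Proposition~\ref{prop:loc} excludes states
$(0,v)$. The outgoing solutions $u_\pm$ of the first equation decay
exponentially at $\pm\infty$, by \eqref{rad}. For non-real $z$, the kernel of
$(P_1-z)^{-1}$ is therefore, up to sign,
\[
\frac{u_-(\min(x,x'))\,u_+(\max(x,x'))}{h^2\,\mathcal W_1(z)} .
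\]
As $P_1$ is self-adjoint, its resolvent has a simple pole at each eigenvalue
in $\Omega$ and no other singularity there. Hence the zeros of $\mathcal W_1$
are these eigenvalues, and they are simple. By (F1), for $C_0$ large, exactly
one of them lies in $B_E$.

It follows that $\Delta(\cdot,1)$ has exactly one zero $z_h(E)$ in $B_E$.
Finally $\cR\subset\Omega$, and a disc $B_E$ which meets $\cR$ has
$|E-E_0|\le2Lh$. This proves (i). \qed

\subsection{Width of the resonances (Proof of Theorem \ref{main}(ii))}
Let $s=1$ and $z=z_h(E)$, and let $w$ be normalized as in
Proposition~\ref{prop:loc}.

\begin{proposition}[Fermi's golden rule]\label{prop:FGR}
One has $\displaystyle\im z=-\frac h4\sum_\ell|I_\ell|^2+\ord(h\eps^3)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:loc}, \eqref{tail} and \eqref{growth}, we have
$\|w\|_{L^2(-R,R)}=1+\ord(\eps)$ and $[w](\pm R)=\ord(\eps)$. Green's formula
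for $\im\langle(P-z)w,w\rangle_{L^2(-R,R)}=0$ reads
\[
(\im z)\,\|w\|^2_{L^2(-R,R)}
=-h\im\bigl(\bar u\,hu'+\bar v\,hv'-hr_1\bar uv\bigr)\Big|_{-R}^{R}.
\]
Inserting \eqref{rad}, and using $\re k_1(\pm R)=0$, we obtain
\begin{equation}\label{flux}
\im z=-h\sum_\pm\re k_2(\pm R)\,|v(\pm R)|^2+\ord(h\eps^3).
\end{equation}
Only the signs with $V_2^\pm<E_0$ contribute. They are in one-to-one
correspondence with the components of $\Gamma_2$: to the sign $\pm$
corresponds the trajectory $\ell$ which escapes to $\pm\infty$ in positive
time. Since $v(\pm R)=\ord(\eps)$, it suffices to prove that
\begin{equation}\label{amp}
2\sqrt{k_2(\pm R)}\;|v(\pm R)|=|I_\ell|+\ord(\eps^2).
\end{equation}

By symmetry we take the sign $+$. Put $\psi=\overline{e_\ell}$. Then
$(P_2-z)\psi=\ord_\infty(h\eps^2)$, by Propositions~\ref{prop:overlap} and
\ref{prop:loc}. Multiply the second equation of \eqref{system} by $\psi/h$ and
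integrate by parts:
\begin{equation}\label{wr}
\bigl(\psi\,hv'-v\,h\psi'\bigr)\Big|_{-R}^R
=\int_{-R}^R\psi\,U^*u\,dx+\ord(\eps^2).
\end{equation}
At $\pm R$ we have $hv'=\pm ik_2v+\ord(h)$. At $-R$, either $\psi$ vanishes
identically nearby or $h\psi'=-ik_2\psi+\ord(h)$, so this endpoint contributes
$\ord(h)$. At $R$, both forms of $e_\ell$ give
$ik_2\psi-h\psi'=2ik_2^{1/2}e^{-i\Phi_2}+\ord(h)$. The left side of \eqref{wr}
thus has modulus $2\sqrt{k_2(R)}\,|v(R)|+\ord(h)$.

By \eqref{usmall}, the integral in \eqref{wr} equals
$I_\ell+\int\chi\psi\,U^*\tilde u\,dx+\ord(h)$. By \eqref{utilde}, we may
apply \eqref{pair} to $y=\tilde u$ with $\delta=\eps$, and this gives
\[
\int\chi\psi\,U^*\tilde u\,dx
=\int(h\beta U^*\tilde u)\;h^{-1}(P_2-z)\psi\,dx+\ord(\eps^2)=\ord(\eps^2).
\]
This proves \eqref{amp}.
\end{proof}

Since $T_\ell(E)=\ord(\eps)$, Propositions~\ref{prop:FGR} and
\ref{prop:overlap} give
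\[
\im z_h(E)=-\frac h{2\cA'(E_0)}\sum_\ell|T_\ell(E)|^2+\ord(h\eps^3)
=-\cD(E)\,h\eps^2+\ord(h\eps^3),
\]
which completes the proof of Theorem~\ref{main}. \qed

\end{document}
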